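\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title{Hermitian-Einstein metrics for nef classes of volume zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kobayashi-Hitchin correspondence was extended to nef and big classes in \cite{Jin26}.
We show that it fails for nef classes of volume zero, in every dimension at least $2$, and that an approximate version survives for every semipositive form.
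\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Slope stability is a numerical condition on the subsheaves of a holomorphic vector bundle, and the Kobayashi-Hitchin correspondence translates it into the solvability of a differential equation.
For a Hermitian metric $h$, we write $\Theta_h$ for the Chern curvature and $\Theta_h^0$ for its trace-free part.

\begin{thm}\label{thm:DUY}
A holomorphic vector bundle on a compact K\"ahler manifold $(X,\omega)$ of dimension $n$ is polystable with respect to $[\omega]$ if and only if it carries a Hermitian metric $h$ with
\[ \Theta_h^0\wedge\omega^{n-1}=0. \]
\end{thm}

The metric was constructed by Narasimhan-Seshadri on curves \cite{NS65}, by Donaldson on projective surfaces \cite{Don85}, and by Uhlenbeck-Yau in general \cite{UY86}.
The converse is due to Kobayashi and L\"ubke, see \cite{Kob87}.
Semistable bundles are characterized by the existence of approximate solutions \cite{Kob87}, \cite{Jac14}.

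Both sides of Theorem \ref{thm:DUY} keep their meaning on the boundary of the K\"ahler cone.
A nef class $\alpha$ defines a notion of stability as soon as $\alpha^{n-1}\neq0$, and such polarizations are common in birational geometry, see \cite{GKP16}.
Following work on singular spaces, such as \cite{CGNPPW} and \cite{Che25}, Jinnouchi proved the correspondence for all nef classes with $\alpha^n>0$ \cite{Jin26}.
His metrics are smooth outside the non-K\"ahler locus of $\alpha$, whose divisorial components have degree zero by \cite{CT15}.
This suggests the following definition.

\begin{defn}\label{def:HE}
Let $\alpha$ be a nef class with $\alpha^{n-1}\ne0$, and let $T\in\alpha$ be a closed positive current with bounded local potentials.
A proper analytic subset $Z\subset X$ is \emph{$\alpha$-null} if $D\cdot\alpha^{n-1}=0$ for every divisor $D\subseteq Z$.
A \emph{$T$-Hermitian-Einstein metric} on a vector bundle $E$ is a smooth Hermitian metric $h$, defined outside some $\alpha$-null set, such that $\Theta_h^0\wedge T^{n-1}=0$ there.
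\end{defn}

The remaining case is $\alpha^n=0$.
If $\alpha$ is the pullback of a K\"ahler class by a fibration in curves, then stability means stability on the general fiber.
The equation then asks for a metric which is projectively flat on the fibers, and the theorem of Narasimhan-Seshadri solves it.
So the correspondence predicts the right answer for stable bundles in the two basic situations, that of big classes and that of fibrations.
To our knowledge, the other nef classes have not been treated.
We show that the prediction is false for them in general.

\begin{thm}\label{thm:main}
Let $X$ be a complex torus of dimension $n\ge2$.
Let $\theta$ be a translation invariant semipositive $(1,1)$-form of rank $n-1$, whose kernel has dense image in $X$, and let $\alpha=[\theta]$.
\begin{enumerate}
\item The form $\theta$ is the only closed positive current in $\alpha$.
\item An $\alpha$-polystable vector bundle admits a $\theta$-Hermitian-Einstein metric if and only if its stable summands are projectively flat.
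\item If $X$ is an abelian variety of Picard number one, then some $\alpha$-stable vector bundle admits no $\theta$-Hermitian-Einstein metric.
\end{enumerate}
\end{thm}

The density assumption holds for a very general choice of the kernel.
No growth condition is imposed on the metric near its singular set.

The correspondence also fails for real algebraic classes on simply connected surfaces, even if we accept metrics which are only measurable in the transverse direction.
These weak solutions are introduced in Definition \ref{def:weak}.
They include every $T$-Hermitian-Einstein metric which is smooth outside a finite set and satisfies the integrability condition of that definition.

\begin{thm}\label{thm:K3}
Let $f$ be an automorphism of a projective K3 surface $X$ with entropy $\log\lambda>0$, and let $T$ be its Green current, with $f_*T=\lambda T$.
If the tangent bundle $T_X$ admits an integrable weak $T$-Hermitian-Einstein metric, then $(X,f)$ is a Kummer example.
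In particular, if $X$ has Picard number $2$, then $T_X$ is $[T]$-stable but admits no such metric.
\end{thm}

Examples with Picard number $2$ were given by Wehler \cite{Weh88}.
Our last theorem identifies the part of the correspondence which does not need bigness.

\begin{thm}\label{thm:approx}
Let $X$ be a compact K\"ahler manifold of dimension $n\geq 2$, and let $\theta$ be a smooth closed semipositive $(1,1)$-form whose class $\alpha$ satisfies $\alpha^{n-1}\neq0$.
For a vector bundle $E$ on $X$, the following are equivalent.
\begin{enumerate}
\item $E$ is $\alpha$-semistable.
\item $\displaystyle\inf_h\int_X|\Theta_h^0\wedge\theta^{n-1}|_h=0$, where $h$ runs over the smooth Hermitian metrics on $E$.
\end{enumerate}
\end{thm}

Here are the ideas of the proofs.
For Theorem \ref{thm:approx}, we use almost critical metrics for the K\"ahler forms $\theta+\epsilon\omega$.
Their Yang-Mills energy is bounded by Chern numbers, uniformly in $\epsilon$.
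This bound is used for big classes in \cite{CGNPPW} and \cite{FO25}, together with $\mathcal C^0$ estimates, to obtain a limit metric.
We use it without passing to a limit, to show that the error in the degenerate equation is $O(\sqrt\epsilon)$.
For Theorem \ref{thm:main}, the equation says that $h$ is projectively flat along a foliation by dense copies of $\C$.
The Bianchi identity and Liouville's theorem force the whole curvature tensor to be parallel along the leaves.
The parallel endomorphisms form a finite dimensional semisimple algebra, and its derivations produce holomorphic endomorphisms of $E$.
For Theorem \ref{thm:K3}, flatness along unstable manifolds gives a mean value inequality for the derivative of $f^m$.
This forces equality in Ruelle's inequality, and we conclude by the rigidity theorem of Cantat-Dupont \cite{CD20}.
A related comparison of Lyapunov exponents with areas appears in \cite{FT21}.

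Adiabatic limits of Hermitian-Einstein connections along fibrations are studied in \cite{Nis03} and \cite{DJZ21}.
The foliated correspondence of \cite{BH22} concerns the directions transverse to the leaves, so it is a different problem.
Our results leave open whether exact solutions exist when the leaves of $\theta$ are dense and hyperbolic, and whether Theorem \ref{thm:approx} extends to currents which are not smooth.

Section \ref{sec:prelim} collects the facts that we need on curvature and on Green currents.
Theorem \ref{thm:approx} is proved in Section \ref{sec:approx}, and the two rigidity theorems are proved in Section \ref{sec:rigid}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Slopes and curvature}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n\geq 2$.
For a closed real $(n-1,n-1)$-form $\Omega$ and a torsion-free sheaf $\cS\neq0$, we set
\[ \mu_\Omega(\cS)=\frac{c_1(\cS)\cdot[\Omega]}{\rk\cS}. \]
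Stability with respect to a nef class $\alpha$ is defined by the slope for $\alpha^{n-1}$, tested on subsheaves of smaller rank.
A bundle is polystable if it is a direct sum of stable bundles of the same slope.
As in the K\"ahler case, a stable bundle is simple.
We call a bundle projectively flat if it has a smooth Hermitian metric with $\Theta_h^0=0$.

Endomorphisms are given the norm $|A|_h^2=\Tr(AA^*)$.
If $A$ is a form of top degree with values in $\End E$, then $|A|_h$ is a measure on $X$.

\begin{lemma}\label{lem:CW}
Let $(E,h)$ be a Hermitian holomorphic vector bundle, and let $\Omega$ be a smooth closed semipositive $(n-1,n-1)$-form.
Every nonzero coherent subsheaf $\cS\subseteq E$ satisfies
\[ \mu_\Omega(\cS)-\mu_\Omega(E)\le\frac1{2\pi}\int_X|\Theta_h^0\wedge\Omega|_h. \]
\end{lemma}

\begin{proof}
Let $s=\rk\cS$, and let $p$ be the orthogonal projection onto $\cS$, which is defined on a dense Zariski open set.
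The inclusion gives a nonzero section $\sigma$ of $\bigwedge^sE\otimes(\det\cS)^{-1}$.
For a smooth metric on $\det\cS$, we have the inequality of currents
\[ \ii\partial\bar\partial\log|\sigma|^2\ \ge\ \ii\Theta_{\det\cS}-\Tr(p\,\ii\Theta_h). \]
We multiply by $\Omega$ and integrate.
Since $\Tr(p\,\Theta_h)=\Tr(p\,\Theta_h^0)+\frac s{\rk E}\Tr\Theta_h$, we get
\[ 2\pi s\big(\mu_\Omega(\cS)-\mu_\Omega(E)\big)\le\int_X\Tr(p\,\ii\Theta_h^0)\wedge\Omega. \]
It remains to note that $|p|_h=\sqrt s\le s$.
\end{proof}

We write $\Lambda$ for the contraction with a K\"ahler form $\omega$.
The norm on $(1,1)$-forms is normalized so that a real form with eigenvalues $a_i$ has squared norm $\sum a_i^2$.
L\"ubke's identity, see \cite[Chapter IV]{Kob87}, reads
\begin{equation}\label{eq:Lubke}
\int_X\big(|\Theta_h^0|^2-|\Lambda\Theta_h^0|^2\big)\,\omega^n
=c\,\big(2r\,c_2(E)-(r-1)c_1(E)^2\big)\cdot[\omega]^{n-2},
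\end{equation}
where $r=\rk E$ and $c>0$ depends only on $n$ and $r$.
We also need the Atiyah-Bott formula, in the following form.

\begin{thm}[\cite{Jac16}, \cite{Sib15}]\label{thm:AB}
Let $r_i$ and $\mu_i$ be the ranks and the slopes of the Harder-Narasimhan quotients of $E$ with respect to $\omega^{n-1}$, and let $\mu$ be the slope of $E$.
Then
\[ \inf_h\int_X|\Lambda\Theta_h^0|^2\,\omega^n=\frac{(2\pi n)^2}{[\omega]^n}\sum_ir_i(\mu_i-\mu)^2. \]
\end{thm}

\subsection{Green currents on K3 surfaces}\label{subsec:green}
Let $(X,\omega)$ be a projective K3 surface, and let $f$ be an automorphism of entropy $\log\lambda>0$.
There is a nonzero closed positive $(1,1)$-current $T$ with $f_*T=\lambda T$, unique up to a scalar, which we call the Green current.
We denote by $\mu_f$ the measure of maximal entropy.

Let $\D\subset\C$ be the unit disc.
A \emph{family of discs subordinate to $T$} consists of a Borel family of holomorphic embeddings $\xi_a\colon\D\to X$, indexed by a finite measure space $(A,\nu)$, such that
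\[ \int_A[\xi_a(\D)]\,d\nu(a)\le T \]
as positive currents.
In this case, the discs $f^m\circ\xi_a$ with the measure $\lambda^{-m}\nu$ are also subordinate to $T$.

Items (1) and (2) below are due to Cantat \cite{Can01} and Dujardin \cite{Duj06}, following \cite{BLS93}.
Item (2) is a consequence of the local product structure of $\mu_f$ in a Pesin box.
The inequality in item (3) is Ruelle's, and the equality case is in \cite[Section 1.4]{CD20}.

\begin{thm}\label{thm:dynamics}
The following properties hold.
\begin{enumerate}
\item The current $T$ has continuous local potentials, and it is the only closed positive current in its class. It is laminar. In particular, it is directed by a Borel field of complex tangent lines, defined almost everywhere for $T\wedge\omega$.
\item There are a family of pairwise disjoint discs $(\xi_a,\nu)$ subordinate to $T$, and a Borel subset $K$ of their union with $\mu_f(K)>0$, with the following properties. For $\mu_f$-almost every $x\in K$, the disc through $x$ is tangent to the unstable direction at $x$. Moreover, every $\nu$-negligible set of discs meets $K$ in a $\mu_f$-negligible set.
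\item The Lyapunov exponents of $\mu_f$ are $\chi$ and $-\chi$, with $2\chi\ge\log\lambda$. Equality holds if and only if $(X,f)$ is a Kummer example, and then $X$ has Picard number at least $17$.
\end{enumerate}
\end{thm}

The equation $\Theta_h^0\wedge T=0$ is invariant under conformal changes of $h$.
We say that a metric on $T_X$ is \emph{normalized} if a fixed nonzero holomorphic $2$-form has norm $1$.
For such a metric, $\Theta_h=\Theta_h^0$.

\begin{defn}\label{def:weak}
A \emph{weak $T$-Hermitian-Einstein metric} on $T_X$ is a normalized Borel Hermitian metric $h$ such that, for every family of discs subordinate to $T$, the metric $\xi_a^*h$ on the bundle $\xi_a^*T_X$ is smooth and flat for almost every $a$.
It is \emph{integrable} if
\[ \int_X(\Tr_\omega h)\;T\wedge\omega<\infty. \]
\end{defn}

\begin{lemma}\label{lem:weak}
Let $Z\subset X$ be finite, and let $h$ be a smooth normalized metric on $X\setminus Z$ with $\Theta_h\wedge T=0$.
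Then $h$, extended to $Z$ as a normalized metric in any way, is a weak $T$-Hermitian-Einstein metric.
\end{lemma}

\begin{proof}
Let $(\xi_a,\nu)$ be subordinate to $T$.
Almost every disc avoids $Z$, because $T$ has zero Lelong numbers.
Let $L$ be the line field which directs $T$.
The equation says that $\Theta_h$ vanishes on $L$ almost everywhere for $T\wedge\omega$.
Choose a Borel $(1,0)$-form $\eta$ of norm one with kernel $L$.
Then $\ii\eta\wedge\bar\eta\wedge T=0$, so almost every disc is tangent to $L$ at almost every point.
A set which is negligible for $T\wedge\omega$ also has zero area in almost every disc.
Therefore $\xi_a^*\Theta_h$ vanishes almost everywhere for almost every $a$, and it then vanishes identically by continuity.
\end{proof}

\section{Uniform estimates on approximate solutions}\label{sec:approx}

In this section, $X$, $\theta$ and $\alpha$ are as in Theorem \ref{thm:approx}.
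We fix a K\"ahler form $\omega$ and set
\[ \omega_\epsilon=\theta+\epsilon\omega,\qquad V_\epsilon=[\omega_\epsilon]^n,\qquad 0<\epsilon\le1. \]
The letter $C$ stands for positive constants independent of $\epsilon$.
Since $\theta^{n-1}$ is semipositive and not identically zero, we have
\begin{equation}\label{eq:volume}
C^{-1}\epsilon\le V_\epsilon\le C.
\end{equation}

\subsection{Uniform bound on the energy}
The volume may tend to zero, and it appears as a denominator in Theorem \ref{thm:AB}.
For a semistable bundle, the numerator tends to zero faster.

\begin{lemma}\label{lem:energy}
Let $E$ be $\alpha$-semistable.
There are smooth metrics $h_\epsilon$ on $E$ such that
\[ \int_X|\Lambda_\epsilon\Theta^0_{h_\epsilon}|^2\,\omega_\epsilon^n\le C\epsilon,
\qquad
\int_X|\Theta^0_{h_\epsilon}|^2\,\omega_\epsilon^n\le C, \]
where the contraction and the norms are those of $\omega_\epsilon$ and $h_\epsilon$.
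\end{lemma}

\begin{proof}
Set $\Omega_j=\theta^{n-1-j}\wedge\omega^j$, and let $\mu_\epsilon$ denote the slope with respect to $\omega_\epsilon^{n-1}$.
For a nonzero subsheaf $\cS\subseteq E$, we have
\[ \mu_\epsilon(\cS)-\mu_\epsilon(E)=\sum_{j=0}^{n-1}\binom{n-1}{j}\epsilon^j\big(\mu_{\Omega_j}(\cS)-\mu_{\Omega_j}(E)\big). \]
The term with $j=0$ is nonpositive by semistability.
By Lemma \ref{lem:CW}, applied with a fixed metric, the other differences of slopes are bounded above independently of $\cS$.
Hence $\mu_\epsilon(\cS)-\mu_\epsilon(E)\le C\epsilon$.

Let $r_i$ and $\mu_i$ be the Harder-Narasimhan ranks and slopes of $E$ for $\omega_\epsilon$.
The numbers $\mu_i-\mu_\epsilon(E)$ are at most $C\epsilon$, and their sum with weights $r_i$ is zero.
Their absolute values are therefore at most $C\epsilon$, after enlarging $C$.
By Theorem \ref{thm:AB} and \eqref{eq:volume}, we can choose $h_\epsilon$ satisfying the first inequality.
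The second one follows from \eqref{eq:Lubke}, whose right side is a polynomial in $\epsilon$.
\end{proof}

\subsection{The error in the degenerate equation}

\begin{prop}\label{prop:error}
The metrics of Lemma \ref{lem:energy} satisfy
\[ \int_X|\Theta^0_{h_\epsilon}\wedge\theta^{n-1}|_{h_\epsilon}\le C\sqrt\epsilon. \]
\end{prop}

\begin{proof}
Write $\Theta^0=\Theta^0_{h_\epsilon}$ and $\Xi=\omega_\epsilon^{n-1}-\theta^{n-1}$.
The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:first}
\int_X|\Theta^0\wedge\omega_\epsilon^{n-1}|
=\frac1n\int_X|\Lambda_\epsilon\Theta^0|\,\omega_\epsilon^n\le C\sqrt\epsilon.
\end{equation}

At a given point, choose an $\omega_\epsilon$-unitary frame in which $\theta$ is diagonal.
Its eigenvalues $t_1,\dots,t_n$ belong to $[0,1]$, and so do the numbers $b_i=1-\prod_{j\ne i}t_j$.
If $R_{i\bar i}$ are the diagonal components of $\ii\Theta^0$ in this frame, then
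\[ \ii\Theta^0\wedge\Xi=\frac1n\sum_ib_iR_{i\bar i}\,\omega_\epsilon^n,
\qquad
\omega_\epsilon\wedge\Xi=\frac1n\sum_ib_i\,\omega_\epsilon^n. \]
Since $b_i^2\le b_i$, we deduce that
\[ \int_X|\Theta^0\wedge\Xi|\le\Big(\int_X|\Theta^0|^2\,\omega_\epsilon^n\Big)^{1/2}\Big(\int_X\omega_\epsilon\wedge\Xi\Big)^{1/2}. \]
The first factor is bounded by Lemma \ref{lem:energy}.
The last integral is a polynomial in $\epsilon$ which vanishes at $\epsilon=0$.
So the product is at most $C\sqrt\epsilon$, and we conclude by adding \eqref{eq:first}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Proposition \ref{prop:error} shows that (1) implies (2).
The converse is Lemma \ref{lem:CW} with $\Omega=\theta^{n-1}$.
\end{proof}

\section{Rigidity of Hermitian-Einstein metrics}\label{sec:rigid}

In the first two subsections, $X$, $\theta$ and $\alpha$ are as in Theorem \ref{thm:main}.
We choose linear coordinates $(z,w_1,\dots,w_{n-1})$ on the universal cover such that
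\[ \theta=\ii\sum_jdw_j\wedge d\bar w_j. \]
The \emph{leaves} are the images of the lines on which $w$ is constant.
They are translates of each other, so they are all dense.

An $\alpha$-null set has codimension at least $2$.
Indeed, if $D$ is a divisor with $D\cdot\alpha^{n-1}=0$, then $\theta^{n-1}$ vanishes on the smooth locus of $D$.
So $\partial/\partial z$ is tangent to $D$, and $D$ contains a leaf, which is impossible.
From now on, $Z$ is an analytic subset of codimension at least $2$ and $U=X\setminus Z$.

\subsection{Liouville type properties along the leaves}

\begin{lemma}\label{lem:liouville}
A smooth real function $u$ on $U$ with $\partial_z\partial_{\bar z}u\ge0$ is constant.
\end{lemma}

\begin{proof}
Let $\widetilde Z\subset\C^n$ be the preimage of $Z$.
Its projection $N$ to the $w$-space is a countable union of images of complex manifolds of dimension at most $n-2$, so it has measure zero.

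We first show that $u$ is bounded above.
Let $(z_0,w_0)\in\widetilde Z$.
The line $w=w_0$ is not contained in $\widetilde Z$, because its image is dense.
Hence it meets $\widetilde Z$ in a discrete set.
We can therefore find $\rho>0$ and a closed ball $B$ centered at $w_0$ such that the compact set $\{|z-z_0|=\rho\}\times B$ avoids $\widetilde Z$.
Let $M$ be the maximum of $u$ on this set.
For $w\in B\setminus N$, the maximum principle gives $u(z,w)\le M$ whenever $|z-z_0|\le\rho$.
By continuity, $u\le M$ at all points of $\{|z-z_0|\le\rho\}\times B$ outside $\widetilde Z$.
As $X$ is compact, $u$ is bounded above on $U$.

Now take $w\notin N$.
The function $u(\cdot,w)$ is subharmonic and bounded above on $\C$, so it is constant.
The corresponding leaf is dense in $U$, and the lemma follows.
\end{proof}

Let $E$ be a vector bundle on $X$, and let $h$ be a smooth metric on $E|_U$ with $\Theta_h^0\wedge\theta^{n-1}=0$.
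We use the index $0$ for the coordinate $z$, the indices $i,j$ for the coordinates $w$, and the indices $a,b,c$ for all of them.
We write $D_a$ and $D_{\bar a}$ for the covariant derivatives of the Chern connection, and $R_{a\bar b}$ for the components of $\Theta_h^0$.
The equation means that
\begin{equation}\label{eq:flat}
R_{0\bar0}=0.
\end{equation}
For a smooth section $s$ of $\End E$, we have
\begin{equation}\label{eq:comm}
[D_a,D_{\bar b}]s=[R_{a\bar b},s],\qquad[D_{\bar a},D_{\bar b}]s=0,\qquad(D_as)^*=D_{\bar a}(s^*).
\end{equation}
Moreover $R_{a\bar b}^*=R_{b\bar a}$, and the Bianchi identity gives
\begin{equation}\label{eq:bianchi}
D_aR_{b\bar c}=D_bR_{a\bar c},\qquad D_{\bar c}R_{a\bar b}=D_{\bar b}R_{a\bar c}.
\end{equation}

Let $\cA$ be the algebra of smooth sections $s$ of $\End E|_U$ with $D_0s=D_{\bar0}s=0$.

\begin{lemma}\label{lem:algebra}
The following properties hold.
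\begin{enumerate}
\item A smooth section $s$ of $\End E|_U$ with $D_{\bar0}D_0s=0$ belongs to $\cA$. In particular, this is the case if $D_{\bar0}s=0$.
\item The algebra $\cA$ is finite dimensional, semisimple, and stable under adjoints.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:flat} and \eqref{eq:comm}, the operators $D_0$ and $D_{\bar0}$ commute on $\End E$.
If $D_{\bar0}D_0s=0$, we thus have
\[ \partial_z\partial_{\bar z}|s|^2=|D_0s|^2+|D_{\bar0}s|^2. \]
By Lemma \ref{lem:liouville}, the function $|s|^2$ is constant, so the right side vanishes.
This proves (1).

It also shows that the elements of $\cA$ have constant norm.
Hence evaluation at a point of $U$ embeds $\cA$ into a matrix algebra.
The image is stable under adjoints by \eqref{eq:comm}, and such a subalgebra is semisimple.
\end{proof}

\subsection{Rigidity on complex tori}

\begin{prop}\label{prop:rigid}
If $E$ is simple, then $\Theta_h^0=0$ on $U$, and $E$ is projectively flat.
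\end{prop}

\begin{proof}
Since $Z$ has codimension at least $2$, holomorphic endomorphisms of $E|_U$ extend to $X$.
They are therefore scalars, and the trace-free ones vanish.
We proceed in four steps.

\medskip
\textit{Step 1.} We show that all the components of $\Theta_h^0$ belong to $\cA$.
By \eqref{eq:bianchi} and \eqref{eq:flat}, we have $D_{\bar0}R_{0\bar j}=D_{\bar j}R_{0\bar0}=0$.
So $R_{0\bar j}\in\cA$ by Lemma \ref{lem:algebra}, and $R_{j\bar0}=R_{0\bar j}^*\in\cA$.
Next, using \eqref{eq:bianchi} and \eqref{eq:comm}, we compute
\[ D_{\bar0}D_0R_{i\bar j}=D_{\bar0}D_iR_{0\bar j}=D_iD_{\bar0}R_{0\bar j}-[R_{i\bar0},R_{0\bar j}]=[R_{0\bar j},R_{i\bar0}]. \]
The last term is an element $b$ of $\cA$.
Hence the function $u=\operatorname{Re}\Tr(R_{i\bar j}\,b^*)$ satisfies $\partial_z\partial_{\bar z}u=|b|^2$.
By Lemma \ref{lem:liouville}, it is constant, so $b=0$.
Lemma \ref{lem:algebra} now shows that $R_{i\bar j}\in\cA$.

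\medskip
\textit{Step 2.} We show that $R_{0\bar j}=0$.
By Step 1, we have
\[ D_0R_{0\bar j}=0,\qquad D_iR_{0\bar j}=D_0R_{i\bar j}=0. \]
Taking adjoints, we see that $R_{j\bar0}$ is a holomorphic endomorphism of $E|_U$.
It is trace-free, so it vanishes, and so does $R_{0\bar j}$.

\medskip
\textit{Step 3.} We show that $\cA$ consists of scalars.
By Step 2 and \eqref{eq:comm}, the operators $D_{\bar j}$ commute with $D_0$, with $D_{\bar0}$, and with each other.
They therefore induce commuting derivations of $\cA$.

The algebra $\cA$ is a product of matrix algebras, so its derivations are inner.
More precisely, $\ad$ is an isomorphism from the Lie algebra $[\cA,\cA]$ onto the Lie algebra of derivations of $\cA$.
Write $D_{\bar j}|_{\cA}=\ad B_j$ with $B_j\in[\cA,\cA]$.
The elements $B_j$ commute with each other, because the derivations do.
It follows that
\[ D_{\bar i}B_j=[B_i,B_j]=0,\qquad D_{\bar0}B_j=0. \]
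Thus $B_j$ is holomorphic.
It is a sum of commutators, so it is trace-free, and hence $B_j=0$.
This means that every element of $\cA$ is holomorphic, and therefore scalar.

\medskip
\textit{Step 4.} The components of $\Theta_h^0$ are trace-free elements of $\cA$, so $\Theta_h^0=0$ on $U$.
It remains to extend the metric.
After a conformal change, we may assume that $\det h$ is the restriction of a smooth metric on $\det E$.
Let $B$ be a small ball centered at a point of $Z$.
There is a smooth function $v$ on $B$ such that $e^vh$ is flat on $B\setminus Z$.
This set is simply connected, so it carries a holomorphic frame which is unitary for $e^vh$.
By Hartogs' theorem, the frame extends to sections over $B$.
Their determinant can vanish only on $Z$, so it vanishes nowhere.
Hence $h$ extends to a smooth metric on $X$, and the extension satisfies $\Theta_h^0=0$.
\end{proof}

\begin{remark}
The other implication of Theorem \ref{thm:DUY} fails as well.
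Consider the trivial smooth bundle of rank $2$ with the operator $\bar\partial+N\,d\bar w_1$, where $N$ is a nonzero constant nilpotent matrix.
This is a nonsplit extension of $\cO_X$ by $\cO_X$, so it is not polystable.
The curvature of the constant metric is a multiple of $dw_1\wedge d\bar w_1$, so this metric is $\theta$-Hermitian-Einstein.
\end{remark}

\subsection{Rigidity on K3 surfaces}
We return to the notation of Subsection \ref{subsec:green}.

\begin{prop}\label{prop:lyapunov}
If $T_X$ admits an integrable weak $T$-Hermitian-Einstein metric $h$, then $2\chi\le\log\lambda$.
\end{prop}

\begin{proof}
Let $(\xi_a,\nu)$ and $K$ be given by Theorem \ref{thm:dynamics}(2).
For $m\ge1$, we set
\[ u_{m,a}=|(f^m\circ\xi_a)'|_h^2,\qquad I_m(a)=\int_\D u_{m,a}, \]
where the integral is taken for the Lebesgue measure.
The discs $f^m\circ\xi_a$ with the measure $\lambda^{-m}\nu$ are subordinate to $T$.
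This has two consequences.

First, for almost every $a$ and for all $m$, the function $u_{m,a}$ is the squared norm of a holomorphic section of a flat Hermitian bundle on $\D$.
It is therefore subharmonic, and
\begin{equation}\label{eq:mean}
u_{m,a}(z)\le\frac{I_m(a)}{\pi(1-|z|)^2}\qquad\text{for all }z\in\D.
\end{equation}
Second, since $|v|_h^2\le(\Tr_\omega h)\,|v|_\omega^2$ for every tangent vector $v$, we have
\[ \int_AI_m(a)\,d\nu(a)\le C\lambda^m\int_X(\Tr_\omega h)\;T\wedge\omega, \]
with $C$ independent of $m$.
The series $\sum_mm^{-2}\lambda^{-m}I_m(a)$ is thus integrable in $a$, so it converges for almost every $a$.

We combine this with \eqref{eq:mean} and Theorem \ref{thm:dynamics}(2).
For $\mu_f$-almost every $x\in K$, there are a nonzero vector $v$ in the unstable direction at $x$ and a constant $C_x$ such that
\[ |D_xf^m(v)|_h^2\le C_x\,m^2\lambda^m\qquad\text{for all }m\ge1. \]
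The Borel sets $X_k=\{h\ge\omega/k\}$, for $k\geq 1$, cover $X$.
By Poincar\'e recurrence, almost every $x$ returns infinitely often to some $X_k$.
Along these return times, we get $|D_xf^m(v)|_\omega^2\le kC_x\,m^2\lambda^m$.
On the other hand, $\frac1m\log|D_xf^m(v)|_\omega$ converges to $\chi$ for almost every $x$.
The proposition follows.
\end{proof}

\subsection{Failure of the correspondence}
We can now prove the two remaining theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:K3}]
The first assertion follows from Proposition \ref{prop:lyapunov} and Theorem \ref{thm:dynamics}(3).

Assume that $X$ has Picard number $2$.
Then $(X,f)$ is not a Kummer example, and we only need to check stability.
The class $\alpha=[T]$ is nef and isotropic.
Up to a positive scalar, it is the limit of $\lambda^{-m}f^m_*H$ for an ample class $H$, so it lies in $\mathrm{NS}(X)_{\mathbb R}$.
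The line $\mathbb R\alpha$ is not rational, since the automorphism $f_*$ of the lattice $\mathrm{NS}(X)$ acts on it by $\lambda\neq\pm1$.
This line is its own orthogonal in the plane $\mathrm{NS}(X)_{\mathbb R}$.
Therefore the only line bundle of degree zero for $\alpha$ is $\cO_X$.

Let $L\subset T_X$ be an invertible subsheaf.
By Yau's theorem \cite{Yau78}, the bundle $T_X$ is semistable for every K\"ahler class, so $L\cdot\alpha\le0$.
Equality would give $L\cong\cO_X$, whereas $X$ has no nonzero holomorphic vector field.
Hence $T_X$ is $\alpha$-stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta+\ii\partial\bar\partial u$ be a closed positive current in $\alpha$.
If $u'$ is the convolution of $u$ with a smooth probability density on $X$, then $\theta+\ii\partial\bar\partial u'\ge0$.
In particular $\partial_z\partial_{\bar z}u'\ge0$, and $u'$ is constant by Lemma \ref{lem:liouville}.
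So $u$ is constant, which proves (1).

Let $E=\bigoplus E_k$ be polystable, with stable summands $E_k$, and let $h$ be a $\theta$-Hermitian-Einstein metric on $E$.
The projection onto $E_k$ is holomorphic, so it belongs to $\cA$ by Lemma \ref{lem:algebra}.
Hence $E_k$ is preserved by $D_0$ and $D_{\bar0}$, and the induced metric on $E_k$ satisfies \eqref{eq:flat}.
As $E_k$ is simple, it is projectively flat by Proposition \ref{prop:rigid}.

Conversely, assume that each $E_k$ is projectively flat.
After conformal changes, its curvature is a translation invariant form times the identity.
The coefficient of $dz\wedge d\bar z$ in this form is determined by the slope of $E_k$, so it does not depend on $k$.
The direct sum of these metrics then satisfies \eqref{eq:flat}.
This proves (2).

Finally, let $X$ be an abelian variety of Picard number one.
Choose a finite surjective morphism $g\colon X\to\mathbb P^n$, and set $H=g^*\cO(1)$ and $E=g^*T_{\mathbb P^n}$.
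The first Chern class of every sheaf is a rational multiple of $H$, and $H\cdot\alpha^{n-1}>0$.
Thus stability for $\alpha$ and stability for $H$ coincide.
The bundle $T_{\mathbb P^n}$ is stable, so $E$ is polystable by \cite[Lemma 3.2.3]{HL10}.
Write $E=\bigoplus E_k$ with stable summands of the same slope.
The classes $c_1(E_k)/\rk E_k$ are all equal to $c_1(E)/n$.
If every $E_k$ were projectively flat, we would have $\mathrm{ch}(E)=n\exp(c_1(E)/n)$, and hence $2n\,c_2(E)-(n-1)c_1(E)^2=0$.
However, the Euler sequence gives
\[ 2n\,c_2(E)-(n-1)c_1(E)^2=(n+1)H^2\neq0. \]
So some $E_k$ is $\alpha$-stable and not projectively flat.
By (2), it admits no $\theta$-Hermitian-Einstein metric, which proves (3).
\end{proof}

\end{document}
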